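\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,dsfont}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vare}{\varepsilon}

\begin{document}

\title[Second quantization in $L_p$ for L\'evy processes]
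{Second quantization in $L_p$ for L\'evy processes and the norm of Hoeffding projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma(T)$ be the second quantization of a complex operator $T$, acting
between the chaos expansions of two L\'evy noises. For $1\le p\le q<\infty$ we show that
\[ \|\Gamma(T)\|_{L_p\to L_q}=\sup_f \frac{\|\cE(Tf)\|_{L_q}}{\|\cE(f)\|_{L_p}}, \]
where $\cE(f)$ is the stochastic exponential, so that the right-hand side is explicit.
For $1<q<p<\infty$, an infinite time horizon and time-homogeneous $T$, boundedness
is equivalent to contractivity on $L_r$, where $r$ is the point of $[q,p]$ nearest to $2$.
This solves the complex hypercontractivity problem for every L\'evy process on $[0,\infty)$ and
all $p,q\in(1,\infty)$. As an application, the largest $L_p$-norm of the
$d$-th Hoeffding projection is shown to have, for $p\ne2$, the exact order $\rho_p^{-d}/\sqrt d$
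with an explicit $\rho_p$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the $L_p$-norms of operators that act on the It\^o chaos
expansion of a L\'evy process. The basic example is the Ornstein--Uhlenbeck semigroup
in complex time,
\begin{equation}\label{eqn:OU}
 \Gamma_z F=\sum_{d=0}^\infty z^d J_dF ,
\end{equation}
where $J_d$ is the projection onto the $d$-th chaos. More generally, an
operator $T$ on the first chaos has a second quantization $\Gamma(T)$, which applies
$T^{\otimes d}$ to the kernel of order $d$. In $L_2$ these operators do not depend on the law
of the process. In $L_p$ they do, and their norms control moment comparisons, chaos
multipliers and the summability of the expansion.

For the Brownian motion and $p\le q$ the answer is classical. Nelson \cite{nelson}
treated real contractions $T$. Weissler \cite{weissler} and Epperson \cite{epperson} proved
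that $\Gamma_z$ is a contraction from $L_p$ to $L_q$ if and only if
\begin{equation}\label{eqn:epperson}
 |p-2-z^2(q-2)|\le p-q|z|^2 .
\end{equation}
Lieb \cite{lieb} placed this in a general theory of Gaussian kernels, and Janson
\cite{janson} gave a proof by It\^o calculus. On the Hamming cube the case $p=q$ was
completed by Ivanisvili and Nazarov \cite{ivanisvili-nazarov}.
\smallskip

Much less is known in the presence of jumps. Surgailis \cite{surgailis} showed that on the Poisson space
$\Gamma(T)$ is Markovian precisely if $T$ and its adjoint are sub-Markovian, and that
hypercontractivity fails. Nourdin, Peccati and Yang \cite{npy} recovered it
for a restricted class of functionals. This leaves the question of which $\Gamma(T)$
are bounded for a given pair of exponents. To our knowledge it has been open
even for $T=zI$ and $p=q\ne 2$. We also know of no description of the admissible $z$ for the
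Brownian motion if $q<p$ lie on the same side of $2$. Our results are as follows.
\medskip

(a) For $1\le p\le q<\infty$, Theorem \ref{theorem:norm} gives the exact norm of
every second quantized operator between two L\'evy noises: it suffices to test on
stochastic exponentials. In the Gaussian case this contains the theorems of Nelson, Weissler and Epperson.
For jumps the quadratic form behind \eqref{eqn:epperson} is replaced by
\begin{equation}\label{eqn:Phi}
 \Phi_p(a):=\frac{|1+a|^p-1}{p}-\re a,\qquad a\in\C .
\end{equation}

(b) For $q<p$ the test on exponentials is no longer sufficient, not even for the Brownian
motion. Theorem \ref{theorem:q<p} shows that on an infinite horizon the problem reduces to the
diagonal case. Together with (a) this determines, for each L\'evy process on
$[0,\infty)$ and all $p,q\in(1,\infty)$, the $z$ for which \eqref{eqn:OU} is bounded from $L_p$ to
$L_q$ (Corollary \ref{corollary:OU}).
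\smallskip

(c) Bourgain \cite{bourgain} proved that the Hoeffding projection of order $d$ is bounded
on $L_p$ of any product of probability spaces. Kwapie\'n \cite{kwapien} obtained the
bound $(cp/\log p)^d$ for $p\ge2$, with an absolute constant $c$. In Theorem \ref{theorem:hoeffding} we find the
exact order $\rho_p^{-d}/\sqrt d$, both for product spaces and for the chaos projections of L\'evy
processes with jumps. For example, $1/\rho_4=(1+\sqrt3+\sqrt[4]{12})/2$, and
$1/\rho_p$ is asymptotic to $2p/\log p$ as $p\to\infty$.
\medskip

Three ideas are taken from earlier work. In (a) we pass continuously from one noise to the other as
Janson \cite{janson} does for the Brownian motion, which is a continuous form of the
induction in Beckner \cite{beckner}. In (b) we superpose copies of a function with random signs,
a device of Stein \cite{stein}. The upper bound in (c) integrates $\Gamma_z$ over a
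contour, in the way complex hypercontractivity is used on the cube in \cite{eskenazis-ivanisvili}.
\smallskip

Section \ref{sec:preliminaries} fixes the setting and computes the moments of stochastic
exponentials. Section \ref{sec:norms} contains the two general theorems. In Section
\ref{sec:examples} they are applied to \eqref{eqn:OU} and to the projections.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation}
All $L_p$-spaces are complex, $\|\cdot\|_p$ is the norm of $L_p$ over a probability space, and
$1/p+1/p'=1$. We put $0\cdot\infty:=0$. For $y,w\in\C^m$ the product
$yw\in\C^m$ is taken componentwise. Derivatives of functions on $\C^m$ are real derivatives.

\subsection{L\'evy noises}
A {\em noise} is a triple $\cX=(H,U,\nu)$ consisting of a separable real Hilbert space $H$ and
a $\sigma$-finite measure $\nu$ on a standard Borel space $U$. With it we associate a cylindrical
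Brownian motion $W$ over $H$ and an independent Poisson random measure $N$ on
$(0,\infty)\times U$ with intensity $dt\,\nu(dx)$ and compensated version $\tilde N$.
They generate the filtration $(\cF_t)$. For $f=(h,g)\in\HH:=H_\C\oplus L_2(\nu)$ let
\[ M_t(f):=W_t(h)+\int_{(0,t]\times U}g(x)\,\tilde N(ds,dx). \]
By $L_p(\cX)$ we denote $L_p$ of the $\sigma$-algebra generated by the $M_1(f)$, $f\in\HH$.
The space $L_2(\cX)$ is the orthogonal sum of the chaoses $I_d(\HH^{\otimes d})$, $d\ge0$, where
$I_d$ is the multiple integral (see \cite{ito} and \cite{last-penrose}). The corresponding projections are called $J_d$.

Functionals of the whole path up to time $\tau\in(0,\infty]$ are covered by the noise
\[ \cX_\tau:=\big(L_2((0,\tau);H),\,(0,\tau)\times U,\,dt\otimes\nu\big). \]
Its first chaos is $L_2((0,\tau);\HH)$, and we identify $L_p(\cX_\tau)$ with $L_p(\cF_\tau)$.
By the L\'evy--It\^o decomposition, a real L\'evy process with Gaussian variance $\sigma^2$ and L\'evy
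measure $\nu$ generates the filtration of the noise with $U=\R\setminus\{0\}$, where $H=\R$ if $\sigma>0$ and
$H=\{0\}$ otherwise. No moments of the process are required.

\subsection{Stochastic exponentials}
For $f\in\HH$ let $S(f)$ be the solution of
\[ S_t(f)=1+\int_{(0,t]}S_{s-}(f)\,dM_s(f). \]
It is an $L_2$-martingale, and $\cE(f):=S_1(f)=\sum_{d\ge0}I_d(f^{\otimes d})/d!$ satisfies
\begin{equation}\label{eqn:inner}
 \langle J_d\cE(f_1),\cE(f_2)\rangle=\frac{\langle f_1,f_2\rangle^d}{d!}.
\end{equation}
The $\cE(f)$, $f\in \HH$, are linearly independent. In the noise $\cX_\tau$ one has
$\cE(\one_{(0,t]}f)=S_t(f)$ for $t<\tau$.

\begin{definition}\rm
Let $\cD(\cX)$ be the space of all $(h,g)\in\HH$ such that $g$ is bounded and $\nu(g\ne0)<\infty$, and let
$\Exp(\cX)$ be the linear span of $\{\cE(f):f\in\cD(\cX)\}$. For $1\le p<\infty$ and $f=(h,g)\in\HH$ put
\[ \Lambda_p(f):=\frac{(p-1)\|\re h\|^2+\|\im h\|^2}{2}+\int_U\Phi_p(g)\,d\nu\ \in[0,\infty]. \]
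\end{definition}

The function $\Phi_p$ from \eqref{eqn:Phi} is convex and non-negative, and
\begin{equation}\label{eqn:Phi-small}
 \Phi_p(a)=\frac{(p-1)(\re a)^2+(\im a)^2}{2}+o(|a|^2)\qquad\text{as }a\to0 .
\end{equation}

\begin{lemma}\label{lemma:exponentials}
For $1\le p<\infty$ the following holds:
\begin{enumerate}[{\rm (i)}]
\item $\|S_t(f)\|_p=e^{t\Lambda_p(f)}$ for $f\in\HH$ and $t>0$.
\item $\Exp(\cX)$ is a dense subspace of $L_p(\cX)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\nu(g\neq0)<\infty$, then $S_t(f)$ equals
\[ \exp\Big(W_t(h)-\frac t2\,h\cdot h-t\int g\,d\nu\Big)\prod_{(s,x)\in N,\ s\le t}(1+g(x)), \]
where $h\cdot h$ is the complex bilinear square. The formula follows from the Laplace transforms of $W$ and $N$.
For general $g$ let $f_n:=(h,g\one_{\{|g|>1/n\}})$. Then $(S_t(f_n))_n$ is a martingale
which converges to $S_t(f)$ in $L_2$. Hence $\|S_t(f_n)\|_p\uparrow\|S_t(f)\|_p$, while
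$\Lambda_p(f_n)\uparrow\Lambda_p(f)$.

(ii) Take $f=(ih,e^{i\theta}-1)$ with $h\in H$ and a real simple function $\theta$ such that $\nu(\theta\neq0)<\infty$.
Then $\cE(f)$ is a non-zero multiple of $\exp(iW_1(h)+i\int_{(0,1]\times U}\theta\,dN)$. These variables
span an algebra of bounded functions which is closed under conjugation and generates the
$\sigma$-algebra. Now apply the monotone class theorem.
\end{proof}

\subsection{Second quantization}
Let $\cX$ and $\cY$ be noises. Objects that belong to $\cY$ carry a hat where confusion is possible. From now on
$T:\HH\to\hat\HH$ is a bounded complex linear operator.

\begin{definition}\rm
The linear map $\Gamma(T):\Exp(\cX)\to L_2(\cY)$ is given by $\Gamma(T)\cE(f):=\cE(Tf)$. We set
\begin{align*}
 \|\Gamma(T)\|_{p\to q}&:=\sup\{\|\Gamma(T)F\|_q: F\in\Exp(\cX),\ \|F\|_p\le1\},\\
 \kappa_{p,q}(T)&:=\sup\{\Lambda_q(Tf)-\Lambda_p(f):f\in\cD(\cX)\}\ \in[0,\infty].
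\end{align*}
The operator $T_\tau$ between the first chaoses of $\cX_\tau$ and $\cY_\tau$ is defined by $(T_\tau f)(t):=T(f(t))$.
\end{definition}

If $\|\Gamma(T)\|_{p\to q}$ is finite, then $\Gamma(T)$ extends uniquely to $L_p(\cX)$ by
Lemma \ref{lemma:exponentials}. For $\cY=\cX$ and $T=zI$ we obtain the operator $\Gamma_z$ from \eqref{eqn:OU}.

\section{Norms of second quantized operators}\label{sec:norms}

We begin with the case $p\le q$.

\begin{theorem}\label{theorem:norm}
For $1\le p\le q<\infty$ one has
\[ \|\Gamma(T)\|_{p\to q}=e^{\kappa_{p,q}(T)}, \]
where both sides may be infinite.
\end{theorem}

\begin{proof}
Lemma \ref{lemma:exponentials}(i) gives the lower bound for the norm. For the upper bound we may assume that
$\kappa:=\kappa_{p,q}(T)<\infty$. Fix $F=\sum_{j=1}^mc_j\cE(f_j)$ with $f_j=(h_j,g_j)\in\cD(\cX)$. Put
$Tf_j=(\hat h_j,\hat g_j)$, $c:=(c_j)_{j=1}^m$ and $\bar q:=\max\{q,2\}$, and consider the $\C^m$-valued martingales
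\[ S_t:=(S_t(f_j))_{j=1}^m\qquad\text{and}\qquad \hat S_t:=(\hat S_t(Tf_j))_{j=1}^m . \]
Since $\Lambda_q(Tf_j)<\infty$, we have $\hat g_j\in L_2(\hat\nu)\cap L_{\bar q}(\hat\nu)$. By Lemma
\ref{lemma:exponentials} and Doob's inequality, $\sup_{t\le1}|\hat S_t|\in L_{\bar q}$, and $\sup_{t\le1}|S_t|$ has
moments of all orders.
\medskip

(a) {\em The generators.} Let $(e_k)$ be an orthonormal basis of the real span of all $\re h_j$ and $\im h_j$. Put
$\mathbf h_k:=(h_j\cdot e_k)_{j=1}^m$ and $\mathbf g:=(g_j)_{j=1}^m$. For any $y\in\C^m$ the process $(yS_t)_t$ has the generator
\begin{multline*}
 \cG\phi(w)=\frac12\sum_k\partial^2\phi(w)[w\mathbf h_k,w\mathbf h_k]\\
 +\int_U\Big(\phi(w+w\mathbf g(x))-\phi(w)-\partial\phi(w)[w\mathbf g(x)]\Big)\nu(dx).
\end{multline*}
The generator $\hat\cG$ of $(y\hat S_t)_t$ is given in the same way by the $\hat h_j$, $\hat g_j$ and $\hat\nu$.

Let $\xi$ be a standard complex Gaussian variable which is independent of everything else, and let $\vare>0$. The symbol
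$\hat\E$ denotes the expectation with respect to $(\hat S,\xi)$. Define
\[ \phi(w):=\hat\E\Big|\sum_{j}w_j+\vare\xi\Big|^q . \]
The weak derivatives of $|\cdot|^q$ up to order two are locally integrable on $\C$. Hence we may differentiate twice
under the expectation, $\phi$ is smooth, and
$|\partial^k\phi(w)|\le C(1+|w|)^{\bar q-k}$ for $k=0,1,2$. Moreover $\phi\ge\phi(0)>0$ by convexity and symmetry.
By Taylor's formula and the integrability of the $\hat g_j$, the function $\hat\cG\phi$ is continuous with
$|\hat\cG\phi(w)|\le C(1+|w|)^{\bar q}$.

For $\zeta\ne0$ and $\delta\in\C$ we have
\begin{equation}\label{eqn:bregman}
 |\zeta+\delta|^q-|\zeta|^q-q|\zeta|^q\re(\delta/\zeta)=q|\zeta|^q\,\Phi_q(\delta/\zeta).
\end{equation}
Together with \eqref{eqn:Phi-small} and Tonelli's theorem this yields
\begin{equation}\label{eqn:generator}
 \hat\cG\phi(w)=q\,\hat\E\Big[|\zeta|^q\Lambda_q\Big(\frac1\zeta\sum_jw_jTf_j\Big)\Big]
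 \quad\text{with}\quad\zeta=\sum_jw_j+\vare\xi .
\end{equation}

(b) {\em The interpolating function.} For $t\in[0,1]$ and $y\in\C^m$ let
\[ Z_t(y):=\sum_jy_j\hat S_{t,j}+\vare\xi,\qquad u(t,y):=\hat\E|Z_t(y)|^q,\qquad v:=u^{p/q}. \]
Then $u(t,y)=\hat\E\phi(y\hat S_t)$. It\^o's formula, localization and dominated convergence give
\[ u(t,y)=\phi(y)+\int_0^t\hat\E\,(\hat\cG\phi)(y\hat S_s)\,ds . \]
By the bounds in (a), the functions $u$, $\partial_tu$, $\partial_yu$ and $\partial_y^2u$ are continuous, and of polynomial growth in $y$
uniformly in $t$. As $u\ge\phi(0)>0$, the same is true for $v$. We claim that
\begin{equation}\label{eqn:pde}
 \partial_tv\le\cG v+p\kappa v .
\end{equation}

Fix $(t,y)$, write $Z:=Z_t(y)$, which is non-zero a.s., and set
\[ \omega:=\Big(\frac{|Z|}{\|Z\|_q}\Big)^{q-p},\qquad f^Z:=\frac1Z\sum_jy_j\hat S_{t,j}f_j\ \in\cD(\cX). \]
Note that $u^{p/q-1}|Z|^q=\omega|Z|^p$ and $\hat\E[\omega|Z|^p]=v(t,y)$. Therefore \eqref{eqn:generator} implies
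\begin{equation}\label{eqn:time}
 \partial_tv(t,y)=p\,\hat\E\big[\omega|Z|^p\Lambda_q(Tf^Z)\big].
\end{equation}
For $\delta\in\C^m$ let $Z_\delta:=\sum_j\delta_j\hat S_{t,j}$. Then
\[ \partial_yv(t,y)[\delta]=p\,\hat\E\big[\omega|Z|^p\re(Z_\delta/Z)\big]. \]
Because $p\le q$ and $\|\omega\|_{q/(q-p)}=1$, H\"older's inequality gives
\[ v(t,y+\delta)=\|Z+Z_\delta\|_q^p\ge\hat\E\big[\omega|Z+Z_\delta|^p\big]. \]
Using \eqref{eqn:bregman} with the exponent $p$ we arrive at
\begin{equation}\label{eqn:minorant}
 v(t,y+\delta)-v(t,y)-\partial_yv(t,y)[\delta]\ge p\,\hat\E\big[\omega|Z|^p\Phi_p(Z_\delta/Z)\big].
\end{equation}
Replace $\delta$ by $s\delta$, divide by $s^2$ and let $s\downarrow0$. By \eqref{eqn:Phi-small} and Fatou's lemma,
\begin{equation}\label{eqn:hessian}
 \partial_y^2v(t,y)[\delta,\delta]\ge
 p\,\hat\E\Big[\omega|Z|^p\Big((p-1)\big(\re\tfrac{Z_\delta}{Z}\big)^2+\big(\im\tfrac{Z_\delta}{Z}\big)^2\Big)\Big].
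\end{equation}
We apply \eqref{eqn:minorant} with $\delta=y\mathbf g(x)$ and \eqref{eqn:hessian} with $\delta=y\mathbf h_k$, and obtain
\[ \cG v(t,y)\ge p\,\hat\E\big[\omega|Z|^p\Lambda_p(f^Z)\big]. \]
Now \eqref{eqn:pde} follows from \eqref{eqn:time} and $\Lambda_q(Tf^Z)\le\Lambda_p(f^Z)+\kappa$.
\medskip

(c) {\em Conclusion.} Let $\psi(t):=\E\,v(1-t,cS_t)$. By It\^o's formula and the moment bounds for $S$, the function
$\psi$ is absolutely continuous, and for almost all $t$
\[ \psi'(t)=\E\,(\cG v-\partial_tv)(1-t,cS_t)\ge-p\kappa\,\psi(t). \]
Hence $\psi(0)\le e^{p\kappa}\psi(1)$. Here
\[ \psi(0)=\|\Gamma(T)F+\vare\xi\|_q^p\qquad\text{and}\qquad\psi(1)\le\E\big(|F|+\vare\|\xi\|_q\big)^p . \]
Letting $\vare\downarrow0$ we get $\|\Gamma(T)F\|_q\le e^\kappa\|F\|_p$.
\end{proof}

\begin{corollary}\label{corollary:paths}
For $1\le p\le q<\infty$ and $\tau\in(0,\infty]$ one has
\[ \|\Gamma(T_\tau)\|_{p\to q}=e^{\tau\kappa_{p,q}(T)} . \]
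In particular, $\Gamma(T_\infty)$ is bounded from $L_p$ to $L_q$ if and only if it is a contraction, and this
happens if and only if $\Lambda_q(Tf)\le\Lambda_p(f)$ for all $f\in\cD(\cX)$.
\end{corollary}

\begin{proof}
If $f\in\cD(\cX_\tau)$, then $f(t)\in\cD(\cX)$ for almost all $t$. Moreover $\Lambda_p(f)=\int_0^\tau\Lambda_p(f(t))\,dt$,
and likewise for $\Lambda_q(T_\tau f)$. Thus $\kappa_{p,q}(T_\tau)\le\tau\kappa_{p,q}(T)$. Equality follows by testing with
$\one_{(0,t]}f$, where $f\in\cD(\cX)$ and $t\uparrow\tau$.
\end{proof}

The next theorem says that on an infinite horizon nothing is gained by lowering the exponent, unless one moves it towards $2$.

\begin{theorem}\label{theorem:q<p}
Let $1<q<p<\infty$ and let $r$ be the point of $[q,p]$ nearest to $2$. Then the following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\|\Gamma(T_\infty)\|_{p\to q}<\infty$.
\item $\|\Gamma(T_\infty)\|_{r\to r}=1$.
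\item $\Lambda_r(Tf)\le\Lambda_r(f)$ for all $f\in\cD(\cX)$.
\end{enumerate}
If they hold, then $\|\Gamma(T_\infty)\|_{p\to q}=1$.
\end{theorem}

The proof rests on a lemma about independent copies.

\begin{lemma}\label{lemma:copies}
Let $1<q<p<\infty$, $C>0$, and let $A:L_p\to L_q$ be a linear map between spaces over probability measures. Assume that
\begin{equation}\label{eqn:copies}
 \Big\|\sum_{j=1}^n\epsilon_jY_j\Big\|_q\le C\Big\|\sum_{j=1}^n\epsilon_jX_j\Big\|_p
\end{equation}
for all $X\in L_p$, $n\ge1$ and $\epsilon_j=\pm1$, where the $X_j$ are independent copies of $X$ and the $Y_j$ are independent copies of $AX$.
Then for all $X\in L_p$:
\begin{enumerate}[{\rm (i)}]
\item If $q\ge2$ and $s\in(q,p]$, then $\|AX\|_q\le c(p,q,s)\,C\,\|X\|_s$.
\item If $q<2\le p$, then $\|AX\|_2\le c(p,q)\,C\,\|X\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\E_\epsilon$ denote the average over all signs.

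(i) First assume that $|X|\le\one_B$ with $\beta:=\PP(B)>0$, and let $n:=\lceil1/\beta\rceil$. Then
$|\sum_j\epsilon_jX_j|$ is stochastically dominated by a binomial variable $V$ with mean $n\beta\le2$. As $\E e^V\le e^4$, we have
$\|V\|_p\le c_p$. On the other hand, $q\ge2$ implies
\[ \sum_j|Y_j|^q\le\Big(\sum_j|Y_j|^2\Big)^{q/2}\le\E_\epsilon\Big|\sum_j\epsilon_jY_j\Big|^q . \]
So \eqref{eqn:copies} gives $n\|AX\|_q^q\le(c_pC)^q$, and hence
\[ \|AX\|_q\le c_pC\,\PP(B)^{1/q}. \]
Now let $X\in L_p$ with $\|X\|_s\le1$. We split $X$ according to the sets $\{|X|\le1\}$ and $\{2^{k-1}<|X|\le2^k\}$, $k\ge1$. The
resulting series converges in $L_p$, and $A$ is continuous by \eqref{eqn:copies} with $n=1$. Chebyshev's inequality yields
\[ \|AX\|_q\le c_pC\Big(1+\sum_{k\ge1}2^k\,2^{-(k-1)s/q}\Big), \]
and the sum is finite because $s>q$.

(ii) Averaging \eqref{eqn:copies} over the signs and using Khintchine's inequality on both sides, we get
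\[ \Big\|\Big(\frac1n\sum_{j=1}^n|Y_j|^2\Big)^{1/2}\Big\|_q\le c(p,q)\,C\,\Big\|\Big(\frac1n\sum_{j=1}^n|X_j|^2\Big)^{1/2}\Big\|_p . \]
Let $n\to\infty$. On the right we use the law of large numbers in $L_{p/2}$, and on the left its almost sure version and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:q<p}]
The equivalence ${\rm (ii)}\Longleftrightarrow{\rm (iii)}$ is part of Corollary \ref{corollary:paths}. Since $q\le r\le p$ and constants are preserved,
(ii) implies that $\|\Gamma(T_\infty)\|_{p\to q}=1$.

Assume (i), and let $A$ be the extension of $\Gamma(T_\infty)$ to $L_p$, with norm $C$. For each $t>0$ the operator $A$ maps
$L_p(\cF_t)$ into $L_q(\hat\cF_t)$ and commutes with the time shifts. Indeed, both facts are clear for exponentials and extend by density.
The shifts of an $\cF_t$-measurable variable by $0,t,2t,\dots$ are independent copies of it. Hence the restriction of $A$ to $L_p(\cF_t)$ satisfies
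\eqref{eqn:copies}, with $C$ not depending on $t$. Also $AS_t(f)=\hat S_t(Tf)$ for $f\in\cD(\cX)$.
\smallskip

\underline{Case $q\ge2$}: Here $r=q$. Lemmas \ref{lemma:copies}(i) and \ref{lemma:exponentials}(i) give, for $s\in(q,p]$,
\[ t\Lambda_q(Tf)\le\log\big(c(p,q,s)C\big)+t\Lambda_s(f). \]
We divide by $t$, let $t\to\infty$, and then let $s\downarrow q$. This proves (iii).
\smallskip

\underline{Case $q<2\le p$}: Here $r=2$, and (iii) follows in the same way from Lemma \ref{lemma:copies}(ii).
\smallskip

\underline{Case $p<2$}: Here $r=p$. By \eqref{eqn:inner},
\[ \langle\Gamma(T_\infty)F,G\rangle=\langle F,\Gamma(T^*_\infty)G\rangle
 \qquad\text{for }F\in\Exp(\cX_\infty),\ G\in\Exp(\cY_\infty). \]
By density, $\|\Gamma(T^*_\infty)\|_{q'\to p'}\le C$, where $2<p'<q'$. The first case, applied to $T^*$, shows that
$\|\Gamma(T_\infty^*)\|_{p'\to p'}=1$. Dualizing once more we get (ii).
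\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Preparations}
For scalar operators the conditions of Section \ref{sec:norms} describe subsets of the plane.

\begin{definition}\rm
For $p,q\in[1,\infty)$ let $G_{p,q}$ be the set of all $z\in\C$ that satisfy \eqref{eqn:epperson}, and let
\begin{align*}
 P_p&:=\{z\in\C:\Phi_p(za)\le\Phi_p(a)\text{ for all }a\in\C\},\\
 k_{p,q}(z)&:=\sup_{a\in\C}\big(\Phi_q(za)-\Phi_p(a)\big).
\end{align*}
For $p>2$ we define
\[ \rho_p:=\max\big\{\rho\ge0:(1+\rho s)^p-p\rho s\le|1-s|^p+ps\text{ for all }s>0\big\}, \]
and for $1<p<2$ we put $\rho_p:=\rho_{p'}$.
\end{definition}

The inequality in the definition of $\rho_p$ reads $\Phi_p(\rho s)\le\Phi_p(-s)$. Since
$2(p-1)(\re a)^2+2(\im a)^2=p|a|^2+(p-2)\re a^2$, we have $z\in G_{p,q}$ if and only if
\[ (q-1)(\re za)^2+(\im za)^2\le(p-1)(\re a)^2+(\im a)^2\qquad\text{for all }a\in\C. \]
Thus \eqref{eqn:Phi-small} shows that $P_p\subseteq G_{p,p}$.

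The following lemma says that the disc of radius $\rho_p$ lies in $P_p$ and touches the boundary only at $-\rho_p$, with a contact of at most second order.

\begin{lemma}\label{lemma:geometry}
For $p>2$ the following holds:
\begin{enumerate}[{\rm (i)}]
\item $0<\rho_p<1$, and $\Phi_p(\rho_ps)=\Phi_p(-s)$ for some $s>2$.
\item There is a $c\in(0,\pi^{-2}]$ such that $-\rho_p(1+c\theta^2)e^{i\theta}\in P_p$ for all $\theta\in[-\pi,\pi]$.
\item $\displaystyle\frac{\log p}{2p+\log p}\le\rho_p\le\frac{(1+4p)^{1/p}-1}{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi:=\Phi_p$ and $\rho:=\rho_p$.

(i) For $x>0$ one has $\Phi(\pm x)=(p-1)\int_0^x(x-y)|1\pm y|^{p-2}dy$, so that $\Phi(x)>\Phi(-x)$. As $\Phi''$ is strictly increasing on $(0,\infty)$, also
\begin{equation}\label{eqn:elasticity}
 x\Phi'(x)-2\Phi(x)=\int_0^x(2y-x)\Phi''(y)\,dy>0 .
\end{equation}
In polar coordinates $\Phi(se^{i\alpha})=\varphi(s,\cos\alpha)$, where
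\[ \varphi(s,t):=\frac{(1+2st+s^2)^{p/2}-1}{p}-st . \]
This function is convex in $t\in[-1,1]$, with
\[ \partial_t\varphi(s,t)=s\big((1+2st+s^2)^{p/2-1}-1\big). \]
Hence the maximum of $\Phi$ on the circle $|a|=s$ is $\Phi(s)$, and the minimum is
\[ m(s)=\begin{cases}s^2/2&:\ s\le2,\\ \Phi(-s)&:\ s\ge2.\end{cases} \]
The function $m$ is continuously differentiable. Define $R(s)\in(0,1)$ by $\Phi(sR(s))=m(s)$. With $x=sR(s)$ we get
\[ \frac{sR'(s)}{R(s)}=\frac{sm'(s)/m(s)}{x\Phi'(x)/\Phi(x)}-1, \]
which is negative for $0<s\le2$ by \eqref{eqn:elasticity}. Moreover $R(s)\to1$ as $s\to\infty$. So $R$ attains its minimum, and the set $\Sigma$ of
minimizers is a compact subset of $(2,\infty)$. Since $m(s)\le\Phi(-s)$, with equality on $\Sigma$, this minimum is $\rho$. Assertion (i) holds with any $s\in\Sigma$.
\smallskip

(ii) Choose $2<s_1<s_2$ with $\Sigma\subseteq(s_1,s_2)$. Let $z=-\rho(1+c\theta^2)e^{i\theta}$ and $a=-se^{i\alpha}$ with $s>0$.
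The infimum of $R$ outside $(s_1,s_2)$ exceeds $\rho$. So for small $c$ and all such $s$ we have $|z|\le R(s)$, and therefore
\[ \Phi(za)\le\Phi(sR(s))=m(s)\le\Phi(a). \]

Now let $s\in[s_1,s_2]$. Then $x:=|z|s$ lies in $[\rho s_1,2\rho s_2]$. There is a $\delta>0$, depending on $p$ only, such that
\begin{align*}
 \Phi(-se^{i\alpha})&\ge\Phi(-s)+\delta(1-\cos\alpha),\\
 \Phi(xe^{i\beta})&\le\Phi(x)-\delta(1-\cos\beta)
\end{align*}
for all real $\alpha$ and $\beta$. The first estimate follows from $\partial_t\varphi\ge s_1((s_1-1)^{p-2}-1)>0$. The second one follows from the convexity of
$\varphi(x,\cdot)$, the inequality $\Phi(x)>\Phi(-x)$, and compactness. Furthermore, for some $L=L(p)$,
\[ \Phi(x)\le\Phi(\rho s)+Lc\theta^2\le\Phi(-s)+Lc\theta^2 . \]
As $za=xe^{i(\alpha+\theta)}$ and $\cos\alpha+\cos(\alpha+\theta)\le2\cos(\theta/2)$, we conclude that
\[ \Phi(za)-\Phi(a)\le Lc\theta^2-2\delta\big(1-\cos(\theta/2)\big)\le\Big(Lc-\frac{\delta}{\pi^2}\Big)\theta^2 . \]
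This is non-positive for small $c$.
\smallskip

(iii) From $\Phi(2R(2))=2$ we get $(1+2R(2))^p\le1+4p$, which gives the upper bound. Let $\varrho:=\log p/(2p+\log p)$ and $s\ge2$. Then
\[ p\Phi(\varrho s)\le(1+\varrho s)^p\qquad\text{and}\qquad p\Phi(-s)\ge\max\{p,(s-1)^p\}. \]
If $s\le2/(1-\varrho)$, then $\varrho s\le(\log p)/p$ and hence $(1+\varrho s)^p\le p$. Otherwise $1+\varrho s\le s-1$. In both cases $R(s)\ge\varrho$.
\end{proof}

\subsection{The Ornstein--Uhlenbeck semigroup in complex time}
Let $X$ be a real L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$, not both zero.

\begin{corollary}\label{corollary:OU}
\begin{enumerate}[{\rm (a)}]
\item Let $1\le p\le q<\infty$ and $\tau\in(0,\infty]$. If $\sigma>0$ and $z\notin G_{p,q}$, then $\Gamma_z$ is unbounded from
$L_p(\cF_\tau)$ to $L_q(\cF_\tau)$. In all other cases its norm is
\[ \exp\big(\tau\,\nu(\R)\,k_{p,q}(z)\big). \]
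\item Let $p,q\in(1,\infty)$. For $q\le p$ let $r$ be the point of $[q,p]$ nearest to $2$. Then $\Gamma_z$ is bounded from
$L_p(\cF_\infty)$ to $L_q(\cF_\infty)$ if and only if $z$ belongs to the set given in the table, and in this case it is a contraction.
\end{enumerate}
\begin{center}\rm
\begin{tabular}{|l|c|c|}\hline
 & $p<q$ & $q\le p$\\ \hline
$\nu=0$ & $G_{p,q}$ & $G_{r,r}$\\
$\nu\ne0$ & $\{0\}$ & $P_r$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
The supremum defining $\kappa_{p,q}(zI)$ splits into a Gaussian part and a jump part. If $\sigma>0$, then by homogeneity the first one is $0$ for
$z\in G_{p,q}$ and infinite otherwise. The second one is $\nu(\R)k_{p,q}(z)$, as one sees by testing with $g=a\one_B$, where $\nu(B)<\infty$.
So (a) follows from Corollary \ref{corollary:paths}. For (b) we use in addition Theorem \ref{theorem:q<p}, the inclusion
$P_r\subseteq G_{r,r}$, and the fact that $k_{p,q}(z)=\infty$ if $p<q$ and $z\ne0$.
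\end{proof}

\begin{example}\rm
Let $X$ be the Brownian motion, $p=6$, $q=4$ and $z=(8+3i)/10$. Then $z^2=0.55+0.48i$ and $|z|^2=0.73$, so that
\[ |4-2z^2|<6-4|z|^2\qquad\text{but}\qquad|2-2z^2|>4-4|z|^2 . \]
Thus \eqref{eqn:epperson} holds and $\Gamma_z$ is contractive on all exponentials, but it is not bounded from $L_6$ to $L_4$.
Hence Theorem \ref{theorem:norm} does not extend to $q<p$.
\end{example}

\begin{example}\rm
Let $X$ be a compound Poisson process, $\tau<\infty$ and $1<p<\infty$. Since $k_{p,p}(z)<\infty$ for $|z|<1$, the operator $\Gamma_z$ is bounded on
$L_p(\cF_\tau)$ in the whole open disc. It is contractive only for $z\in P_p$. In particular, the infinite horizon in Theorem \ref{theorem:q<p} cannot be
dropped in general. If instead $\nu(\R)=\infty$, then already on a finite horizon $\Gamma_z$ is unbounded on $L_p$ for all $z\notin P_p$.
\end{example}

\begin{remark}\rm
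Lemma \ref{lemma:copies} also applies to the operator $\prod_{i\in I}x_i\mapsto z^{|I|}\prod_{i\in I}x_i$ on the cube $\{-1,1\}^n$.
Let $1<q<p<\infty$, and assume that its norms from $L_p$ to $L_q$ are bounded in $n$. If $p\ge2$, we test with $\prod_{i\le n}(1+ax_i)$ and let
$n\to\infty$ as in the proof of Theorem \ref{theorem:q<p}. This gives $\|1+zax_1\|_r\le\|1+ax_1\|_r$, and $a\to0$ shows that $z\in G_{r,r}$.
The case $p<2$ follows by duality, because $G_{r,r}=G_{r',r'}$ is symmetric under conjugation. Conversely, the operator is a contraction on $L_r$ for $z\in G_{r,r}$ by
\cite{ivanisvili-nazarov}. So for $q<p$ the cube has the same region as the Brownian motion.
\end{remark}

\subsection{Hoeffding and chaos projections}
Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of probability spaces, and let $\E_i$ be the integration over $\Omega_i$. The
Hoeffding projections $Q_d$ are defined by
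\begin{equation}\label{eqn:hoeffding}
 \prod_{i=1}^n\big(\E_i+z(I-\E_i)\big)=\sum_{d\ge0}z^dQ_d .
\end{equation}
We write $K_p(d)$ for the supremum of $\|Q_d\|_{p\to p}$ over all $n$ and all such products.

\begin{theorem}\label{theorem:hoeffding}
\begin{enumerate}[{\rm (a)}]
\item For $1\le p<\infty$, the operator \eqref{eqn:hoeffding} is a contraction on $L_p$ of every product space if and only if $z\in P_p$.
\item For $1<p<\infty$ with $p\ne2$ there is a $C_p>0$ such that, for all $d\ge1$,
\[ \frac{1}{e}\,\frac{\rho_p^{-d}}{\sqrt d}\le K_p(d)\le C_p\,\frac{\rho_p^{-d}}{\sqrt d}. \]
\item The bounds in {\rm (b)} also hold for the norm of the chaos projection $J_d$ on $L_p(\cF_\infty)$, for any L\'evy process with $\nu\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Part (a)}: Let $z\in P_p$ and $F\in L_p(\Omega_1)$ with mean $\mu\ne0$. For any $\zeta\in\C$,
\[ \E|\mu+\zeta(F-\mu)|^p=|\mu|^p\Big(1+p\,\E\,\Phi_p\big(\zeta(F/\mu-1)\big)\Big). \]
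Comparing $\zeta=z$ with $\zeta=1$ gives $\|\mu+z(F-\mu)\|_p\le\|F\|_p$. The case $\mu=0$ follows by continuity. By Fubini's theorem every factor in
\eqref{eqn:hoeffding} is a contraction.

Conversely, if $\eta$ is a Bernoulli variable with mean $\vare$, then
\begin{equation}\label{eqn:bernoulli}
 \E|1+a(\eta-\vare)|^p=1+\vare p\,\Phi_p(a)+o(\vare)\qquad\text{as }\vare\downarrow0 .
\end{equation}
So the condition $z\in P_p$ is necessary already for two-point spaces.
\medskip

\underline{Parts (b) and (c)}: The projections are self-adjoint, so we may assume that $p>2$. Write $\rho:=\rho_p$.

For the upper bounds take the closed curve $z(\theta):=-\rho(1+c\theta^2)e^{i\theta}$, $|\theta|\le\pi$, from Lemma \ref{lemma:geometry}(ii). It winds once around
the origin, and $|z'(\theta)|\le2|z(\theta)|$. For $F\in\Exp(\cX_\infty)$ the map $z\mapsto\Gamma_zF$ is entire with values in $L_p$, and
\[ J_dF=\frac1{2\pi i}\oint z^{-d-1}\,\Gamma_zF\,dz . \]
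By Corollary \ref{corollary:OU}, $\Gamma_z$ is a contraction on $L_p$ along the curve. Hence
\[ \|J_d\|_{p\to p}\le\frac{\rho^{-d}}{\pi}\int_{-\pi}^{\pi}\frac{d\theta}{(1+c\theta^2)^d}
 \le\frac{\rho^{-d}}{\pi}\int_\R\frac{d\theta}{1+cd\theta^2}=\frac{\rho^{-d}}{\sqrt{cd}} . \]
The same computation applies to $Q_d$ by part (a).

For the lower bounds take $s$ from Lemma \ref{lemma:geometry}(i), and put $a:=-s$ and $b:=(1+\rho s)^{p-1}-1$. The equality case of Young's inequality reads
\[ \frac{(1+\rho s)^p}{p}+\frac{(1+b)^{p'}}{p'}=(1+\rho s)(1+b), \]
that is, $\Phi_p(\rho s)+\Phi_{p'}(b)=\rho sb$. By the choice of $s$,
\[ \Phi_p(a)+\Phi_{p'}(b)=\rho|ab| . \]
Let $\lambda:=d/(\rho|ab|)$. Since $\nu\ne0$, there is a set $B\subseteq(0,\infty)\times U$ with $(dt\otimes\nu)(B)=\lambda$. For
$F:=\cE((0,a\one_B))$ and $G:=\cE((0,b\one_B))$, Lemma \ref{lemma:exponentials} and \eqref{eqn:inner} give
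\begin{equation}\label{eqn:test}
 \|F\|_p\|G\|_{p'}=e^d\qquad\text{and}\qquad|\langle J_dF,G\rangle|=\frac{(\lambda|ab|)^d}{d!}=\frac{d^d\rho^{-d}}{d!}.
\end{equation}
As $d!\le e\sqrt d\,(d/e)^d$, this proves the lower bound in (c).

For (b) take independent Bernoulli variables $\eta_1,\dots,\eta_n$ with mean $\vare=\lambda/n$, and let
\[ F_n:=\prod_{i=1}^n\big(1+a(\eta_i-\vare)\big),\qquad G_n:=\prod_{i=1}^n\big(1+b(\eta_i-\vare)\big). \]
Then $\langle Q_dF_n,G_n\rangle=\binom nd\big(ab\,\vare(1-\vare)\big)^d$. By this and \eqref{eqn:bernoulli}, the quantities
$\|F_n\|_p\|G_n\|_{p'}$ and $|\langle Q_dF_n,G_n\rangle|$ converge to those in \eqref{eqn:test} as $n\to\infty$.
\end{proof}

The test functions are real, so (b) and (c) hold for the real spaces $L_p$ as well.

\begin{example}\rm
For $p=4$ the condition in the definition of $\rho_4$ is
\[ (1-\rho^4)s^2-4(1+\rho^3)s+6(1-\rho^2)\ge0\qquad\text{for all }s>0 . \]
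For $\rho\in(0,1)$ the discriminant vanishes exactly if $\rho+1/\rho=1+\sqrt3$. Hence
\[ \frac1{\rho_4}=\frac{1+\sqrt3+\sqrt[4]{12}}{2}=2.296\dots \]
For the Brownian motion the corresponding base is $\sqrt3$, by Nelson's theorem and the asymptotics for Hermite polynomials in \cite{larsson-cohn}. So jumps of any size
and any intensity change the exponential growth of the chaos projections on $L_4(\cF_\infty)$.
\end{example}

\begin{remark}\rm
By Lemma \ref{lemma:geometry}(iii) we have $2p\rho_p/\log p\to1$ as $p\to\infty$. This identifies the asymptotically best constant in the bound of \cite{kwapien}.
That \eqref{eqn:hoeffding} is contractive for small negative real $z$ is known from Bourgain's randomization argument; see
\cite[Section 10.4]{odonnell}. For $p>2$, Lemma \ref{lemma:geometry} and Theorem \ref{theorem:hoeffding} show that the optimal constant for this real inequality is $\rho_p$.
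They also show that the same constant is admissible in every complex direction and governs the growth of $K_p(d)$.
\end{remark}

\end{document}
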